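\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\epsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Theta hyperplanes in genera $6,7$ by degeneration]
{Reconstruction from theta hyperplanes in genera $6$ and $7$ by hyperelliptic degeneration}
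\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}elik and Lehavi reconstruct a generic curve of genus $6$ or $7$ from its theta
hyperplanes, and prove their formula by a certified numerical computation. We give a short
proof of their theorem which uses no computer. It rests on one explicit deformation of a
hyperelliptic curve and on Lagrange interpolation. The spanning statement in the theorem is
obtained in every genus $g\geq 6$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Each odd theta characteristic of a generic complex curve gives a hyperplane which is tangent
to the canonical model wherever the two meet. Caporaso and Sernesi~\cite{CS} proved that
these \emph{theta hyperplanes} determine the curve, and Grushevsky and Salvati
Manni~\cite{GSM} studied the analogous question for abelian varieties. It is a further
problem to write down the equations of the curve in terms of the hyperplanes. This is
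classical in genus $3$, and was done in genus $4$ in~\cite{Leh4,CKRS} and in genus $5$
in~\cite{Leh5}. In genera $6$ and $7$ it was done by \c{C}elik and Lehavi~\cite{CL}. Their
proof, the only one known to us, approximates the theta hyperplanes of Wiman's sextic and of
the Fricke--Macbeath curve numerically. It then certifies the approximations, their level $2$
structure, and the ranks of large matrices built from them. They ask whether a conceptual
argument can replace the computation.

We give such an argument for their main result, stated below as Theorem~\ref{thm:main}.
Like~\cite{Leh4,Leh5,CL} we bound ranks by specialization, but we specialize to a
hyperelliptic curve. There the theta hyperplanes we need are the divisors of a polynomial in
one variable. The ranks drop on the hyperelliptic curve itself, and we recover them from the
first two orders of a deformation.

Several ingredients come from elsewhere. The deformation is a Schiffer variation of higher
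order, see~\cite[Chapter XI]{ACG}. It is known from Fong~\cite{Fong} and
Bayer--Eisenbud~\cite{BE} that canonical curves approaching a hyperelliptic curve retain the
direction of approach in the form of a ribbon, and Polishchuk and Rains~\cite{PR} describe the
limits of their quadrics. The space $\Sym^2N$ below plays the part of such a limit. The pairs
$z_\theta$ and the function $\phi$ below were suggested by the relation between second order
theta functions on a Prym variety and quadrics containing the double cover, for which see
Izadi and Pauly~\cite{IP}. No result on ribbons or on theta functions is used in the proof.
Our interpolation formulas are variants of those of Chen and Louck~\cite{ChL}.

In Section~\ref{sec:main} we state the theorem and outline its proof.
In Section~\ref{sec:deform} we compute the deformation. We use it in
Section~\ref{sec:span} to treat one Steiner set, and in Section~\ref{sec:intersect} to compare
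different ones. Section~\ref{sec:end} concludes the proof, and
Appendix~\ref{sec:lagrange} contains the interpolation formulas.

\section{Notation, the theorem, and the plan of the proof}\label{sec:main}

Let $C$ be a smooth complex curve of genus $g$, and let $0\neq\ga\in JC[2]$. We write
\[
E=H^0(K_C),\qquad W_\ga=H^0(K_C+\ga),\qquad H=H^0(2K_C),
\]
and denote the product in symmetric powers by $\odot$. The multiplication maps are
$\pi_{K_C}:\Sym^2E\to H$ and $\pi_{K_C+\ga}:\Sym^2W_\ga\to H$, and their symmetric squares
are $\pi^2_{K_C}$ and $\pi^2_{K_C+\ga}$. We regard $\Sym^4W_\ga$ as the span of the tensors
$(w\odot w)^{\odot2}$ in $\Sym^2\Sym^2W_\ga$, and let
\[
\iota_\ga:\Sym^4W_\ga\to\Sym^2H,\qquad w^{\odot4}\mapsto w^2\odot w^2,
\]
be the restriction of $\pi^2_{K_C+\ga}$.

The \emph{Steiner set} $\Sigma_\ga$ consists of the pairs $\{\theta,\theta+\ga\}$ of theta
characteristics with $h^0(\theta)=h^0(\theta+\ga)=1$. For such a pair choose non-zero sections
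$\sigma_1$ of $\theta$ and $\sigma_2$ of $\theta+\ga$. The differentials $l_i=\sigma_i^2\in E$
define the two theta hyperplanes, and $w=\sigma_1\sigma_2\in W_\ga$ satisfies $w^2=l_1l_2$.
Up to scalars the pair determines
\[
q_\theta=l_1\odot l_2,\qquad z_\theta=(q_\theta,\,w\odot w)\in\Sym^2E\oplus\Sym^2W_\ga .
\]

\begin{definition}[{\cite{CL}}, the case $n=2$]
Let $V_{2,\ga}=(\pi^2_{K_C})^{-1}(\im\iota_\ga)\subset\Sym^2\Sym^2E$.
Properties {\bf A}, {\bf B}, {\bf C} of the curve $C$ are the following.
\begin{itemize}
\item[({\bf A})] For every $\ga\neq0$ the codimension of $V_{2,\ga}$ is
$d_\ga=\dim\Sym^2H-\dim\Sym^4W_\ga$.
\item[({\bf B})] For every $\ga\neq0$ the tensors $q_\theta^{\odot2}$, with
$\{\theta,\theta+\ga\}\in\Sigma_\ga$, span $V_{2,\ga}$.
\item[({\bf C})] $\bigcap_{\ga\neq0}V_{2,\ga}=\ker\pi^2_{K_C}$.
\end{itemize}
\end{definition}

In~\cite{CL} the number $d_\ga$ is expressed through the quadrics vanishing on all tensors
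$w\odot w$. These quadrics form the annihilator of $\Sym^4W_\ga$, so the two expressions agree.
One has $d_\ga=50$ for $g=6$ and $d_\ga=45$ for $g=7$.

\begin{theorem}[\c{C}elik--Lehavi]\label{thm:main}
A generic curve of genus $6$ or $7$ has Properties {\bf A}, {\bf B} and {\bf C}.
\end{theorem}

Thus the theta hyperplanes, grouped into Steiner sets, give $\ker\pi^2_{K_C}$ by linear
algebra. The quadrics containing the canonical curve are recovered from this kernel
in~\cite{CL}.

\subsection*{The ingredients of the proof of Theorem~\ref{thm:main}}
We use four classical facts.
\begin{enumerate}
\item[(F1)] The parity of $h^0(\theta)$ is constant in connected families~\cite{Mum}.
\item[(F2)] The moduli space $\cR_g$ of pairs $(C,\ga)$ is irreducible, and finite over $\cM_g$.
\item[(F3)] If $C$ is not hyperelliptic then $\pi_{K_C}$ is onto (Max Noether). Its kernel
$I_2(C)$ then has dimension $n_g=\binom{g-2}{2}$.
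\item[(F4)] If $g\geq6$ and $(C,\ga)$ is generic then $\pi_{K_C+\ga}$ is onto. Indeed it is the
codifferential of the Prym map, which is generically finite in this range.
See~\cite{Bea}, and also~\cite{DS,LS}.
\end{enumerate}
The argument has three steps.
\begin{enumerate}
\item We let $\ga$ degenerate to a difference of two Weierstrass points, and find the limits
of the points $z_\theta$ after a linear rescaling (Proposition~\ref{prp:limit}).
\item We show that the limit points lie only on the obvious quadrics
(Proposition~\ref{prp:norel}). This gives {\bf B}, for all $g\geq6$.
\item Near a hyperelliptic curve we compare the images of the maps $\iota_\ga$ for all
differences $\ga$ of Weierstrass points (Proposition~\ref{prp:compare}).
This gives {\bf A} and {\bf C} together.
\end{enumerate}

\begin{question}
The bound $g\leq7$ enters only through Lemma~\ref{lem:quartics}. Can the third step be refined to
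give {\bf A} and {\bf C} in genus $8$, the one further case allowed by the dimension count
of~\cite{CL}?
\end{question}

\section{Deforming the theta hyperplanes of a hyperelliptic curve}\label{sec:deform}

From now on $g\geq6$. Let $\cP_k$ be the space of polynomials in $x$ of degree at most $k$.
For a Laurent polynomial $h$ we write $h=h_++h_-$, where $h_+$ is a polynomial and $h_-$ contains
only negative powers. Contour integrals are counterclockwise and include the factor $1/2\pi i$.

Let $C_0$ be the curve $y^2=xf(x)$, where $f$ is monic with $2g$ distinct non-zero roots in the
disc $|x|<1$. Let $\ga$ be the difference of the Weierstrass points $0$ and $\infty$.
Sections of $K_{C_0}+\ga$ are anti-invariant differentials on the double cover obtained by
adjoining $\sqrt x$. They are the $u\,dx/\sqrt f$ with $u\in\cP_{g-2}$, and they all vanish at
$0$ and $\infty$. In this way we identify $W_\ga$ with $\cP_{g-2}$ on $C_0$.

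Cover $C_0$ by $C^+=\{|x|<3\}$ and the disc $C^-=\{|x|>2\}\cup\{\infty\}$. For small $\gep$, let
$C_\gep$ be obtained by regluing the two pieces through the time $\gep$ flow of the vector field
\[
x^{-3}y\,\partial_x .
\]
The flow lifts to every theta characteristic. A section of the deformed theta characteristic
is a pair of sections $\sigma^\pm$ on $C^\pm$ with $\sigma^+=\exp(\gep\cL)\sigma^-$, where $\cL$
is the Lie derivative along the vector field.

Consider a factorization $xf=UV$ with $\deg U\in\{g-2,g-1\}$. Then $s=\sqrt{U\,dx/y}$ is a
section of a theta characteristic. Its divisor consists of $g-1$ distinct Weierstrass points,
so $h^0=1$. By semicontinuity and (F1), $h^0=1$ persists on all nearby curves.
The section $s^*=(y/U)s=\sqrt{V\,dx/y}$ is regular away from $\infty$, and $x^{-2}s^*$ is
regular at $\infty$. We have $ss^*=dx$. Put $D_kh=kh'+\frac12k'h$.

\begin{lemma}\label{lem:section}
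Let $r=\frac12(x^{-3}U)'$ and $\rho=\frac12D_{x^{-3}V}(r_+-r_-)$. Suitably normalized, the
section of this theta characteristic on $C_\gep$ is
\[
\sigma^\pm=s\pm\gep\,r_\pm s^*\pm\gep^2\rho_\pm s+O(\gep^3).
\]
\end{lemma}
\begin{proof}
Cartan's formula applied to $(hs)^2$ gives $2hs\,\cL(hs)=(x^{-3}Uh^2)'dx$. Hence
$\cL(hs)=(D_{x^{-3}U}h)s^*$, and likewise $\cL(hs^*)=(D_{x^{-3}V}h)s$.
For $\sigma^\pm=s\pm\gep a^\pm\pm\gep^2b^\pm$ the gluing condition modulo $\gep^3$ reads
\[
a^++a^-=\cL s,\qquad b^++b^-=\tfrac12\cL(a^+-a^-).
\]
The stated terms solve these equations. They are regular on $C^\pm$, since
$r_-=O(x^{-2})$. As $h^0=1$ for all $\gep$, a solution modulo $\gep^3$ is the truncation of a
holomorphic family of sections.
\end{proof}

Let $\cF$ be the finite set of monic divisors of $f$ of degree $g-2$. For $u\in\cF$ we always
write $v=f/u$, and for $u\in\cP_{g-2}$ we put
\[
P_\pm=(x^{-3}u)_\pm,\qquad P=P_+ .
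\]
For $u\in\cF$, the factorizations $(U,V)=(xu,v)$ and $(u,xv)$ give a pair in the Steiner set
$\Sigma_\ga$ of $C_\gep$. We index its members by $1$ and $2$, and write $z_u$ for its point
$z_\theta$. In Lemma~\ref{lem:section} we have $r_{1,\pm}=\frac12(xP_\pm)'$ and
$r_{2,\pm}=\frac12P_\pm'$. In particular $w=\sigma_1\sigma_2$ is given on $C^\pm$ by
\begin{equation}\label{eq:w}
w=u\frac{dx}{\sqrt f}\pm\frac{\gep}{2}\,(P_\pm+2xP_\pm')\frac{dx}{\sqrt x}+O(\gep^2).
\end{equation}

\subsection*{The limit of the Steiner set}
We express the second order terms through the following function of $u\in\cF$ and of four
distinct numbers:
\[
\phi(x_1,x_2,x_3,x_4)=\sum_{i=1}^4v(x_i)\prod_{k\neq i}\frac{u(x_k)}{(x_k-x_i)^2}.
\]
For distinct $x_1,x_2$ in the unit disc and a function $h(x_1,\dots,x_4)$ set
\[
\cI[h]=\oint_{|x_3|=2}\oint_{|x_4|=3}
\frac{(x_1-x_3)(x_2-x_4)+(x_1-x_4)(x_2-x_3)}{2x_3^3x_4^3}\,h\,dx_4\,dx_3 .
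\]
Let $\lambda(p)$ be the coefficient of $x^2$ in a polynomial $p$, and define
\[
N=\{G\in\cP_{g-3}:\lambda(G)=0\},\qquad
\Gamma:\cP_{g-4}\to N,\quad \Gamma(p)=\lambda(p)\,xp-\lambda(xp)\,p .
\]
Then $\dim\Sym^2N=n_g$, and
\begin{equation}\label{eq:gamma}
\cI[p(x_1)p(x_2)p(x_3)p(x_4)]=\Gamma(p)(x_1)\,\Gamma(p)(x_2).
\end{equation}

\begin{definition}
Fix $n_g$ general pairs $(x_1,x_2)$ in the unit disc, so that the functionals
$G\odot G\mapsto G(x_1)G(x_2)$ are coordinates on $\Sym^2N$. For $u\in\cF$, let
$\Psi(u)\in\Sym^2N$ be the element whose coordinates are the values of $\cI[\phi]$ at these pairs.
\end{definition}

\begin{proposition}\label{prp:limit}
On the curves $C_\gep$ with $\gep\neq0$ there are linear maps
\[
L_\gep:\Sym^2E\oplus\Sym^2W_\ga\to\Sym^2N\oplus\Sym^2\cP_{g-2}
\]
such that $L_\gep(z_u)\to(\Psi(u),u\odot u)$ as $\gep\to0$, for every $u\in\cF$.
\end{proposition}
\begin{proof}
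For the second component, extend the identification $W_\ga=\cP_{g-2}$ holomorphically in $\gep$.
For the first, let $\hat l(x)$ and $\hat w(x)$ be the averages of $l/(dx/y)$ and
$w/(dx/\sqrt f)$ over the two points of $C^+$ above $x$. Then
\[
\Omega=\hat l_1(x_1)\hat l_2(x_2)+\hat l_1(x_2)\hat l_2(x_1)-(x_1+x_2)\hat w(x_1)\hat w(x_2)
\]
is the value at $z_u$ of a linear functional which does not depend on $u$. It suffices to prove
\begin{equation}\label{eq:claim}
\lim_{\gep\to0}4\gep^{-2}\Omega=(x_1-x_2)^2\,\cI[\phi].
\end{equation}

\emph{The left side.} By Lemma~\ref{lem:section} we have, modulo $\gep^3$,
\begin{gather*}
\hat l_1=xu(1+2\gep^2\rho_{1,+})+\gep^2v\,r_{1,+}^2,\qquad
\hat l_2=u(1+2\gep^2\rho_{2,+})+\gep^2xv\,r_{2,+}^2,\\
\hat w=u\bigl(1+\gep^2(\rho_{1,+}+\rho_{2,+})\bigr)+\gep^2v\,r_{1,+}r_{2,+}.
\end{gather*}
Put $k=x^{-3}v$, $R=P_+-P_-$, and
\[
\Delta=4(\rho_{1,+}-\rho_{2,+})=\bigl(D_k((xR)')-D_{xk}(R')\bigr)_+
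=\bigl(\tfrac32kR'+\tfrac12k'R\bigr)_+ .
\]
Since $r_{1,+}-xr_{2,+}=P/2$ and $r_{2,+}=P'/2$, setting $X=u\Delta+vPP'$ gives
\[
\hat l_1=x\hat w+\tfrac14\gep^2(xX+vP^2),\qquad \hat l_2=\hat w-\tfrac14\gep^2X
\]
modulo $\gep^3$. So the left side of~\eqref{eq:claim} is
\begin{multline}\label{eq:left}
\sum_{(i,j)=(1,2),(2,1)}v(x_i)u(x_j)P(x_i)\bigl(P(x_i)+(x_i-x_j)P'(x_i)\bigr)\\
+(x_1-x_2)u(x_1)u(x_2)\bigl(\Delta(x_1)-\Delta(x_2)\bigr).
\end{multline}

\emph{The right side.} For a circle about the origin, Cauchy's formula gives
\[
\oint\frac{(c-z)u(z)}{z^3(z-t)^2}\,dz=\pm\bigl((c-t)P_\pm'(t)-P_\pm(t)\bigr),
\]
with the upper signs for $t$ inside the circle and the lower signs for $t$ outside.
For the summands of $\phi$ containing $v(x_1)$ and $v(x_2)$, the double integral splits into
products of two such integrals, and we get the first line of~\eqref{eq:left}. In the summand
containing $v(x_3)$ we integrate first over $x_4$, with the upper signs. In the summand containing
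$v(x_4)$ we integrate first over $x_3$, with the lower signs. With $\kappa=1/((x-x_1)(x-x_2))$,
these two summands together contribute to $\cI[\phi]$ the product of $u(x_1)u(x_2)$ and
\[
\oint_{|x|=2}k\bigl(\kappa R'-\tfrac12\kappa'R\bigr)dx
=\oint_{|x|=2}\kappa\bigl(\tfrac32kR'+\tfrac12k'R\bigr)dx
=\frac{\Delta(x_1)-\Delta(x_2)}{x_1-x_2}.
\]
This gives the second line of~\eqref{eq:left}.
\end{proof}

\section{Finding the quadrics through the limit of a Steiner set}\label{sec:span}

In this section we determine the quadratic relations between $\Psi(u)$ and $u\odot u$.
Throughout, $B$ is a symmetric bilinear form on $\Sym^2N$, and $A$ is a function on
$\Sym^2N\times\cP_{g-2}$ which is linear in the first argument and a quadratic form in the second.

We test relations with the functionals constructed in Lemma~\ref{lem:functional}. For
$j\in\{1,2\}$ and $p,m\in\cP_{g-2-j}$, that lemma gives a linear functional $\Lambda^j_{p,m}$ on the
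functions on $\cF$ such that, for all numbers $t_a$ and $x_i$,
\begin{equation}\label{eq:Lambda}
\Lambda^j_{p,m}\Bigl(\prod_{a=1}^jv(t_a)\prod_{i=1}^{4+j}u(x_i)\Bigr)
=\prod_am(t_a)\prod_ip(x_i)\prod_{a,i}(x_i-t_a).
\end{equation}
If $x_1=t_1$, the right side vanishes and $u(x_1)v(t_1)$ is the constant $f(t_1)$.
It follows that $\Lambda^1$ kills the forms of bidegree $(4,0)$ in $(u,v)$, and that $\Lambda^2$
kills those of bidegrees $(5,1)$ and $(4,0)$. Note that $\Psi$ has bidegree $(3,1)$.

\begin{lemma}\label{lem:residues}
Let $0\neq p\in\cP_{g-4}$ and $t,c\in\CC$.
\begin{enumerate}
\item The functional $\Lambda^1_{(x-t)p,\,p}$ takes $A(\Psi(u),u)$ to
$A\bigl(\Gamma(p)^{\odot2},(x-t)^2p\bigr)$.
\item Suppose that $p(t)=0$. Put $\dot p=p/(x-t)$ and
$\Gamma(p+\tau\dot p)^{\odot2}=S_0+\tau S_1+\tau^2S_2+\cdots$.
Then $\Lambda^2_{p,\,cp+\dot p}$ takes $B(\Psi(u),\Psi(u))$ to
\[
4c^2B(S_0,S_0)+2cB(S_0,S_1)+B(S_1,S_1)-2B(S_0,S_2).
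\]
\end{enumerate}
\end{lemma}
\begin{proof}
We first compute with $\phi$ in place of $\Psi$. By continuity we may take the numbers $x_i,z_j$
below to be general. Put $F=\prod_{i=1}^4(x-x_i)$.

(1) By~\eqref{eq:Lambda}, the value of the functional on $\phi(x_1,\dots,x_4)u(z_1)u(z_2)$ is
\[
-\prod_{i=1}^4p(x_i)\prod_{j=1}^2(z_j-t)p(z_j)\cdot
F(t)\sum_{i=1}^4\frac{(z_1-x_i)(z_2-x_i)}{F'(x_i)(x_i-t)} .
\]
By the residue theorem the last sum is $-(z_1-t)(z_2-t)/F(t)$. So the value is
$\prod_ip(x_i)\prod_j(z_j-t)^2p(z_j)$. Now apply $\cI$ and use~\eqref{eq:gamma}.

(2) Put $\tilde F=\prod_{j=1}^4(x-z_j)$ and $\mu=c+1/(x-t)$. By~\eqref{eq:Lambda}, the value on
$\phi(x_1,\dots,x_4)\phi(z_1,\dots,z_4)$ is $\Xi\cdot\prod_ip(x_i)\prod_jp(z_j)$, where
\[
\Xi=-\sum_i\frac{\mu(x_i)\tilde F(x_i)}{F'(x_i)}
\sum_j\frac{\mu(z_j)F(z_j)}{\tilde F'(z_j)(z_j-x_i)^2}.
\]
We apply the residue theorem first to $\mu F/(\tilde F\,(x-x_i)^2)$, whose other poles are
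simple poles at $x_i$ and $t$, and then to $\mu\tilde F/(F\,(x-t)^2)$. Both functions are
$O(x^{-2})$ at infinity. Writing $a_i=1/(x_i-t)$, $b_j=1/(z_j-t)$ and $\zeta=x-t$, we get
\begin{align*}
\Xi&=\sum_i\mu(x_i)^2+\frac{F(t)}{\tilde F(t)}\sum_i\frac{\mu(x_i)\tilde F(x_i)}{F'(x_i)(x_i-t)^2}\\
&=\sum_i(c+a_i)^2-\Res_{\zeta=0}\frac{c\zeta+1}{\zeta^3}\,
\frac{\prod_j(1-b_j\zeta)}{\prod_i(1-a_i\zeta)}\\
&=4c^2+c\bigl(e_1(a)+e_1(b)\bigr)+e_1(a)e_1(b)-e_2(a)-e_2(b),
\end{align*}
where $e_k$ denotes the $k$th elementary symmetric function. Now $e_k(a)\prod_ip(x_i)$ is the
coefficient of $\tau^k$ in $\prod_i(p+\tau\dot p)(x_i)$. By~\eqref{eq:gamma}, $\cI$ takes it to
the coordinates of $S_k$. Applying $\cI$ in both quadruples gives the formula.
\end{proof}

\begin{proposition}\label{prp:norel}
Let $Q$ be a quartic form on $\cP_{g-2}$, and suppose that
\[
B(\Psi(u),\Psi(u))+A(\Psi(u),u)+Q(u)=0\qquad\text{for all }u\in\cF .
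\]
Then $B$, $A$ and $Q$ are zero.
\end{proposition}
\begin{proof}
Call $G\in N$ \emph{good} if it has $g-3$ distinct roots $t_i$ and the quotients
$G_i=G/(x-t_i)$ satisfy $\lambda_i:=\lambda(G_i)\neq0$. The polynomial $x^{g-3}-1$ is good, so the
good polynomials form a dense open subset of $N$. For good $G$ the $G_i$ are a basis of
$\cP_{g-4}$. For $i\neq j$ put $G_{ij}=G_i/(x-t_j)$. In the definition of $\Gamma$ we may replace
$xp$ by $(x-t_i)p$ in both places. Therefore
\begin{equation}\label{eq:dGamma}
\Gamma(G_i+\tau G_{ij})=\lambda_iG+\tau\bigl(\lambda(G_{ij})G+\lambda_iG_j-\lambda_jG_i\bigr)+O(\tau^2).
\end{equation}

\emph{We show that $B=0$.} The functionals $\Lambda^2$ kill the terms $A$ and $Q$, so the
expression in Lemma~\ref{lem:residues}(2) vanishes for all $c$. Its leading coefficient shows that
$\Gamma(p)^{\odot2}$ is isotropic for $B$ whenever $p$ has a root, hence for all $p$.
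Applying this to $p+\tau\dot p$ gives $B(S_1,S_1)+2B(S_0,S_2)=0$. Together with the other two
coefficients, this shows that $B$ vanishes on the span of $S_0$ and $S_1$.

Let $G$ be good and put $\delta_{ij}=G_i/\lambda_i-G_j/\lambda_j$. The $\delta_{i1}$ with $i\ne1$,
together with $G$, form a basis of $N$. By~\eqref{eq:dGamma}, the quadratic form
$h\mapsto B(G\odot h,G\odot h)$ on $N$ vanishes on each plane $\langle G,\delta_{ij}\rangle$.
As $\delta_{i1}-\delta_{j1}=\delta_{ij}$, the basis vectors are isotropic and pairwise orthogonal,
so the form is zero. By density, all tensors of rank at most two in $\Sym^2N$ are isotropic for
$B$. These include $G^{\odot2}$, $h^{\odot2}$ and their sum, so $B(G^{\odot2},h^{\odot2})=0$ for
all $G,h\in N$. Hence $B=0$.

\emph{We show that $A=0$.} Let $G$ be good, and put $A_G=A(G^{\odot2},\cdot\,)$. The functionals
$\Lambda^1$ kill $Q$, so Lemma~\ref{lem:residues}(1) and~\eqref{eq:dGamma} give
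$A_G((x-t)^2G_i)=0$ for all $t$. Thus $A_G(hG_i)=c_i\operatorname{disc}(h)$ for $h\in\cP_2$, with
constants $c_i$. In particular $A_G((x-t)G)=c_i(t-t_i)^2$ for every $i$ and $t$. The $t_i$ are
distinct, so all $c_i$ vanish. That is, $A_G$ vanishes on each subspace $G_i\cP_2$.

Now fix $i\neq j$, and let $\Pi=\{h\in\cP_2:hG_{ij}\in N\}$, a two-dimensional space. For general
$h\in\Pi$ the polynomial $hG_{ij}$ is good. By the last paragraph, the quadratic form
$p\mapsto A_{hG_{ij}}(pG_{ij})$ on $\cP_3$ vanishes on the two hyperplanes of cubics which share a
root with $h$. So it is $\gamma(h)$ times the resultant of $h$ and $p$, viewed as binary forms of
degrees $2$ and $3$. This resultant is cubic in $h$, and for every $h\neq0$ it is a non-zero
form in $p$. Hence $\gamma$ extends to a regular function on $\Pi\smallsetminus\{0\}$ which is
homogeneous of degree $2-3=-1$, and so $\gamma=0$. Taking $h=(x-t_i)(x-t_j)$, we see that $A_G$
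vanishes on $G_{ij}\cP_3=G_i\cP_2+G_j\cP_2$. The subspaces $G_i\cP_2$ are therefore isotropic and
pairwise orthogonal. They span $\cP_{g-2}$, so $A_G=0$. By density $A=0$.

Finally, $Q$ vanishes on $\cF$, so $Q=0$ by Lemma~\ref{lem:span}.
\end{proof}

\section{Comparing the spaces $V_{2,\ga}$ near a hyperelliptic curve}\label{sec:intersect}

In this section $g$ is $6$ or $7$, and we need the deformation only to first order.

\begin{lemma}\label{lem:quartics}
Let $T^0$ be the span of the quadratic forms $u(t)^2$, $t\in\CC$, in the variable
$u=\sum u_ix^i\in\cP_{g-2}$. Let $T$ be the span of $T^0$ and of the forms
\[
u(t)\bigl(P(t)+2tP'(t)\bigr)\quad(t\in\CC),\qquad u_2^2,\qquad u_3^2 .
\]
Then the products $T^0\cdot T$ span all quartic forms on $\cP_{g-2}$.
\end{lemma}
\begin{proof}
Let $\Phi\in\Sym^4\cP_{g-2}$ be killed by these products. We view $\Phi$ as a symmetric polynomial
in four variables, of degree at most $5$ in each. For fixed $t$, the polynomial $\Phi(t,t,x,z)$ is
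an element of $\Sym^2\cP_{g-2}$ killed by $T$. It vanishes for $x=z$, so
\[
\Phi(t,t,x,z)=(x-z)^2J,\qquad J=\sum_{0\leq i,k\leq3}J_{ik}(t)x^iz^k,\qquad J_{ik}=J_{ki}.
\]
For a large circle we have $P(x)+2xP'(x)=\oint z^{-3}u(z)(x+z)(x-z)^{-2}dz$. So the coefficient of
$z^2$ in $(x+z)J$ vanishes, which means
\[
J_{01}=J_{12}=J_{23}=0,\qquad J_{11}=-J_{02},\qquad J_{22}=-J_{13}.
\]
The forms $u_2^2$ and $u_3^2$ give $J_{11}=J_{02}$ and $J_{22}=J_{13}$. Hence
$J=\beta_0+\beta_1z^3$, where each $\beta=\beta_i$ has the form $b(t)+\tilde b(t)x^3$.

Since $\Phi$ is symmetric, $(\partial_t-2\partial_x)\Phi(t,t,x,z)$ vanishes along $x=t$. Both
$\beta$ and $-2x\beta$ occur as coefficients of powers of $z$ in $(x-z)^2J$. So along $x=t$ we have
$(\partial_t-2\partial_x)\beta=0$ and $\beta=0$. The second equation gives
$(\partial_t+\partial_x)\beta=0$ there, hence $\partial_x\beta=0$ there. Thus $\tilde b=b=0$, and
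$\Phi(t,t,x,z)=0$. By symmetry $\Phi$ is divisible by $\prod_{i<j}(x_i-x_j)^2$, which has degree
$6$ in each variable. So $\Phi=0$.
\end{proof}

Let $\cB$ be a small ball, the base of a universal deformation of $C_0$ with its $2g+2$
Weierstrass points marked. Let $\cA$ be the set of classes $a-b$, where $a\neq b$ are Weierstrass
points of $C_0$. We continue these classes over $\cB$ as $2$-torsion points.

\begin{proposition}\label{prp:compare}
On a non-empty open subset of $\cB$ the following holds. If tensors $\Phi_\ga\in\Sym^4W_\ga$,
$\ga\in\cA$, have the same image $\iota_\ga(\Phi_\ga)\in\Sym^2H$, then they are all zero.
\end{proposition}
\begin{proof}
The assertion is the injectivity of a linear map, so it is an open condition and it is enough to
find one point. Trivialize over $\cB$ the bundles with fibers $H$ and $W_\ga$, and the fibers of $K$
and $K+\ga$ at the marked points, compatibly with squaring. For $\eta\in H^*$ let $\eta^\ga$ be the
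quadratic form $w\mapsto\eta(w^2)$ on $W_\ga$. Then
\begin{equation}\label{eq:pairing}
\langle\iota_\ga(\Phi),\eta_1\eta_2\rangle=\langle\Phi,\eta_1^\ga\eta_2^\ga\rangle .
\end{equation}
Evaluation at a marked point $c$ is an element $\ev_c\in H^*$, with $\ev_c^\ga(w)=w(c)^2$.

\emph{Choosing a direction.} Let $\ga=a-b$, and take an arc through $0\in\cB$ with parameter
$\gep$ and tangent vector $\nu$. On $C_0$ all elements of $W_\ga$ vanish at $a$ and $b$, so
\begin{equation}\label{eq:small}
\ev_a^\ga=O(\gep^2),\qquad \ev_b^\ga=O(\gep^2).
\end{equation}
Let $T^0_\ga$ be the span of the forms $\ev_c^\ga$ at $\gep=0$. Let $T_\ga(\nu)$ be the span of
\begin{enumerate}
\item[(i)] the limits of $\gep^{-1}\eta_\gep^\ga$, where $\eta_\gep\in H^*$ is holomorphic in
$\gep$ and $\eta_0^\ga=0$;
\item[(ii)] the limits of $\gep^{-2}\ev_a^\ga$ and $\gep^{-2}\ev_b^\ga$.
\end{enumerate}
If $M$ is the matrix of $\eta\mapsto\eta^\ga$, a function on $\cB$, then the limits (i) form the
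space $\im M(0)+(\partial_\nu M)(\ker M(0))$. The limits (ii) are the squares of the derivatives along
$\nu$ of the functionals $w(a)$ and $w(b)$. So $T_\ga(\nu)$ is spanned by finitely many vectors which
depend polynomially on $\nu$. Hence the condition
\begin{equation}\label{eq:star}
T_\ga^0\cdot T_\ga(\nu)\ \text{ spans the quartic forms on }H^0(K_{C_0}+\ga)
\end{equation}
is Zariski open in $\nu$.

To see that~\eqref{eq:star} holds for some $\nu$, choose the coordinate $x$ so that $a=0$ and
$b=\infty$, and use the arc $C_\gep$ of Section~\ref{sec:deform}. The marked points lie off the
gluing annulus, so they persist. The space $T^0_\ga$ is $T^0$, because $f$ has more than $2g-4$ roots,
and it lies in $\im M(0)$. By~\eqref{eq:w}, on $C^+$ we have
\[
w^2=\bigl(xu^2+\gep\,y\,u\,(P+2xP')+O(\gep^2)\bigr)(dx/y)^2 .
\]
Taking for $\eta_\gep$ the difference of the values at the two points above $t$, we obtain
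$u(t)(P(t)+2tP'(t))$ from (i), for general $t$ in the unit disc and so for all $t$. Moreover
$P_+(0)=u_3$ and $P_-=u_2/x+O(x^{-2})$. So by~\eqref{eq:w} the limits (ii) are non-zero multiples of
$u_3^2$ and $u_2^2$. These computations were made for $u\in\cF$, which suffices for quadratic forms
by Lemma~\ref{lem:span}. Thus $T_\ga(\nu)\supset T$, and Lemma~\ref{lem:quartics}
gives~\eqref{eq:star}.

As $\cA$ is finite, we may now fix a vector $\nu$ satisfying~\eqref{eq:star} for all $\ga\in\cA$
at once. We claim that the points $\gep\nu$ with $\gep\neq0$ small have the required property.

\emph{Passing to the limit.} Otherwise, along a sequence $\gep\to0$ there are tuples $(\Phi_\ga)$
of norm one with a common image $\Theta$. We may assume that they converge to a non-zero tuple
$(\Phi^0_\ga)$. Let $a\neq c$ be marked points. Computing with the class $a-c$
in~\eqref{eq:pairing} and~\eqref{eq:small} gives
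\[
\langle\Theta,\ev_c\,\eta_\gep\rangle=O(\gep^2)\ \text{ for bounded }\eta_\gep,\qquad
\langle\Theta,\ev_c\,\ev_a\rangle=O(\gep^4).
\]
Now read these estimates through~\eqref{eq:pairing} for an arbitrary class $\ga=a-b$, with
$c\neq a,b$. Divide the first by $\gep$, and the second (for $a$ and for $b$) by $\gep^2$.
In the limit, $\Phi_\ga^0$ is killed by the product of $\ev_c^\ga$ with each form in (i) and (ii).
These $\ev_c^\ga$ span $T_\ga^0$, so $\Phi_\ga^0=0$ by~\eqref{eq:star}. This holds for every
$\ga\in\cA$, a contradiction.
\end{proof}

\section{Concluding the proof of the main theorem}\label{sec:end}

The rank conditions below define constructible subsets of $\cM_g$ or $\cR_g$. By (F2), if such a
condition holds on a non-empty analytically open set, then it holds for a generic curve and all
$\ga\neq0$ on it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Properties {\bf A} and {\bf C}.} On the open set of Proposition~\ref{prp:compare}, the images
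of the maps $\iota_\ga$, $\ga\in\cA$, have zero intersection. Each of these maps is also injective, as
one sees from tuples with a single non-zero entry. So on a generic curve all the $\iota_\ga$ are
injective, and $\bigcap_\ga\im\iota_\ga=0$. The map $\pi^2_{K_C}$ is onto by (F3), and taking
preimages gives {\bf A} and {\bf C}.

\emph{Property {\bf B}.} Here $g\geq6$ is arbitrary. By Proposition~\ref{prp:norel}, the symmetric
squares of the vectors $(\Psi(u),u\odot u)$ span a space whose dimension is that of the space of
triples $(B,A,Q)$, namely
\[
r_g=\binom{n_g+1}{2}+n_g\binom g2+\binom{g+2}{4}.
\]
By Proposition~\ref{prp:limit}, the tensors $z_u^{\odot2}$ have rank at least $r_g$ on $C_\gep$ for
small $\gep\neq0$. This persists near $(C_\gep,\ga)$ in $\cR_g$. So the tensors $z_\theta^{\odot2}$
have rank at least $r_g$ for generic $(C,\ga)$.

For such a pair, all $z_\theta$ lie in
\[
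Z=\{(q,S)\in\Sym^2E\oplus\Sym^2W_\ga:\ \pi_{K_C}(q)=\pi_{K_C+\ga}(S)\}.
\]
By (F3), the projection $Z\to\Sym^2W_\ga$ is onto with kernel $I_2(C)$. Let $Y\subset\Sym^2Z$ be the
preimage of $\Sym^4W_\ga$. It is an extension of $\Sym^4W_\ga$ by $I_2(C)\odot Z$, so $\dim Y=r_g$.
The tensors $z_\theta^{\odot2}$ lie in $Y$, and therefore span it. Hence the $q_\theta^{\odot2}$
span the image of $Y$ in $\Sym^2\Sym^2E$.

By (F4), the projection $Z\to\Sym^2E$ is onto. So the image of $Y$ contains
$I_2(C)\odot\Sym^2E=\ker\pi^2_{K_C}$. By the definitions of $Z$ and $Y$, the map $\pi^2_{K_C}$ takes
this image onto $\im\iota_\ga$. It is therefore equal to $V_{2,\ga}$.
\end{proof}

\appendix

\section{Some results on Lagrange interpolation}\label{sec:lagrange}

As above, $f$ has $2g$ distinct roots. The first lemma is a restatement
of~\cite[Theorem 2.1]{ChL}.

\begin{lemma}\label{lem:span}
If $k+d\leq2g$, then the tensors $p^{\odot d}$, with $p$ a monic divisor of $f$ of degree $k$,
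span $\Sym^d\cP_k$.
\end{lemma}
\begin{proof}
Fix $k+d$ roots of $f$. For a subset $S$ of $d$ of them, let $p_S$ be the monic polynomial whose
roots are the other $k$. The form $p\mapsto\prod_{e\in S}p(e)$ is non-zero at $p_{S'}$ exactly when
$S'=S$. So the $p_S^{\odot d}$ are independent, and their number $\binom{k+d}{d}$ is the dimension
of $\Sym^d\cP_k$.
\end{proof}

\begin{lemma}\label{lem:functional}
For $j\in\{1,2\}$ and $p,m\in\cP_{g-2-j}$ there is a linear functional $\Lambda^j_{p,m}$ on the
functions on $\cF$ which satisfies~\eqref{eq:Lambda}.
\end{lemma}
\begin{proof}
The right side of~\eqref{eq:Lambda} is linear in $p^{\odot(4+j)}$. By Lemma~\ref{lem:span} we may
therefore assume that $p$ is a monic divisor of $f$ of degree $g-2-j$. Let $k=f/p$, which has degree
$g+2+j$. For a root $e$ of $k$ let $\ell_e=k/((x-e)k'(e))$ be the Lagrange polynomial.
Put $n=m\prod_{i=1}^{4+j}(x_i-x)$, a polynomial of degree at most $g+2$. The right side
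of~\eqref{eq:Lambda} is $\prod_ip(x_i)\prod_an(t_a)$.

For $j=1$, sum over the points $u=(x-e)p$ of $\cF$ with weights $m(e)/k'(e)$. Apart from the factor
$\prod_ip(x_i)$, the left side of~\eqref{eq:Lambda} becomes $\sum_en(e)\ell_e(t_1)=n(t_1)$.

For $j=2$, sum over the points $u=(x-e)(x-e')p$, one for each unordered pair of distinct roots, with
weights $-(e-e')^2m(e)m(e')/(k'(e)k'(e'))$. At such a point, for $t_1\neq t_2$,
\[
-\frac{(e-e')\,v(t_1)v(t_2)}{k'(e)k'(e')}
=\frac{\ell_e(t_1)\ell_{e'}(t_2)-\ell_{e'}(t_1)\ell_e(t_2)}{t_1-t_2}.
\]
Apart from the factor $\prod_ip(x_i)$, the left side of~\eqref{eq:Lambda} is thus the following sum
over ordered pairs:
\[
\frac1{t_1-t_2}\sum_{e,e'}(e-e')\,n(e)n(e')\,\ell_e(t_1)\ell_{e'}(t_2).
\]
Both $n$ and $xn$ have degree less than $\deg k$, so Lagrange's formula evaluates this as
$n(t_1)n(t_2)$. The case $t_1=t_2$ follows by continuity.
\end{proof}

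\end{document}
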